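\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\D{\mathbb{D}}
\def\A{\mathbb{A}}
\def\I{\mathcal{I}}
\def\T{\mathcal{T}}
\def\1{{\bf 1}}
\def\ha{\frac{1}{2}}
\def\se{\frac{1}{16}}
\def\e{\varepsilon}
\def\ba{{\bf a}}
\def\bb{{\bf b}}
\def\bc{{\bf c}}
\def\bd{{\bf d}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}

\begin{document}

\begin{center}
{\Large\bf Framed vertex operator algebras in odd characteristic and self-dual $\Z[\ha]$-forms}
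\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We obtain two groups of results. (1) Let $V=V^0\oplus V^1$ be a strongly $\Z_2$-graded vertex superalgebra over any commutative ring containing $\ha$. We show that every admissible $V^0$-module comes from untwisted and twisted $V$-modules. This gives the conjecture of Dong, Lam and Ren that the even part of the free fermion is rational in characteristic $7$ and has the Ising fusion rules. (2) Every framed vertex operator algebra over $\C$ has a self-dual $\Z[\ha]$-form. Its reduction modulo any odd prime is simple and rational, and has the same irreducible modules, graded dimensions and fusion rules as the complex algebra. Conversely, a framed vertex operator algebra over an algebraically closed field of odd characteristic, in which the frame has multiplicity one, lifts uniquely to $\C$. The multiplicity condition cannot be dropped.
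\end{abstract}

\section{Introduction}

This paper takes up the study of modular framed vertex operator algebras begun by Dong, Lam and Ren \cite{DLR}. We show that the theory is the same in all characteristics other than $2$.

A framed vertex operator algebra (FVOA) over $\C$ is a simple vertex operator algebra containing $L(\ha,0)^{\otimes r}$ with the same conformal vector \cite{DMZ,DGH}. The moonshine module $V^\natural$ is an example. The theory rests on the rationality of $L(\ha,0)$ and on the Ising fusion rules
\begin{equation}\label{ising}
L_0\times L_h=L_h,\quad L_{\ha}\times L_{\ha}=L_0,\quad L_{\ha}\times L_{\se}=L_{\se},\quad L_{\se}\times L_{\se}=L_0+L_{\ha}
\end{equation}
for its three irreducible modules \cite{DMZ,W}. Dong and Ren \cite{DR} extended both facts to algebraically closed fields $\F$ with $\ch\F\ne2,7$. In characteristic $7$ the weights $\ha$ and $\se$ coincide. It was proposed in \cite{DLR} to replace $L(\ha,0)_\F$ by the even part $E_\F$ of the free fermion, which agrees with $L(\ha,0)_\F$ in the other odd characteristics. That paper finds the three irreducible $E_\F$-modules in characteristic $7$, and conjectures at the end of its Section 7 that $E_\F$ is rational with fusion rules (\ref{ising}). Its final theorem says that a complex FVOA has a form over $\D=\Z[\ha]$ which gives an FVOA over $\F$ when $\ch\F\ne2,7$. The irreducible modules of a modular FVOA are determined there in the case of code algebras.

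In the first part of the paper we prove the conjecture (Corollary \ref{conj}). In fact we determine all admissible modules and intertwining operators for $E$ over $\D$ itself. They are obtained from a general result (Theorem \ref{dade}): if $V=V^0\oplus V^1$ and $\1$ is a sum of products of elements of $V^1$, then $V^0$-modules are the same as $\Z_2$-graded untwisted and twisted $V$-modules. No finiteness or rationality is assumed, and the base is any ring containing $\ha$. The idea is simple. A $V^0$-module determines products of an even number of fields from $V^1$ only as formal series near the diagonal. Grouping four such fields into pairs in the three possible ways forces these series to be Laurent series in the square roots of the variables.

The second part deals with FVOAs. Let $\F$ be any algebraically closed field with $\ch\F\ne2$. Our main result (Theorem \ref{main}) says that every complex FVOA $V$ has a \emph{self-dual} $\D$-form $V_\D$, and that $V_\F=V_\D\otimes\F$ is simple and rational. The irreducible modules of $V_\F$ correspond bijectively to those of $V$, with the same graded dimensions and the same fusion rules. Moreover $V\mapsto V_\F$ is a bijection between the isomorphism classes of FVOAs, with their frames, over $\C$ and over $\F$. For instance, $V^\natural$ remains holomorphic in every odd characteristic. The prime $2$ has to be excluded from the statement on modules (Remark \ref{two}).

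One point in the definition needs care. Over $\C$ the subalgebra generated by the frame has multiplicity one in $V$. Lemma 8.4 of \cite{DLR} asserts the same in positive characteristic, and the rationality statement of Theorem 8.6 there depends on it. We show by an example that both fail with the definition used in \cite{DLR} (Proposition \ref{counter}). We therefore make multiplicity one part of the definition. It holds for all reductions of complex FVOAs. We do not use Section 8 of \cite{DLR}.

Several ideas used here come from earlier work. The statement of Theorem \ref{dade} is modelled on Dade's theorem for strongly graded rings \cite{Da}. Over $\C$, and under regularity hypotheses, the modules of fixed-point subalgebras are understood by \cite{CM,DRX}; see \cite{SY} for the present state of that theory. The gradings of an FVOA are those given by Miyamoto's involutions \cite{M}. The fermionic forms and the rescaling by square roots in Section 8 are taken from \cite{DLR}. Carnahan \cite{C} constructed a self-dual $\Z$-form of $V^\natural$. Griffin \cite{G} showed that in positive characteristic a $C_2$-cofinite vertex operator algebra with semisimple Zhu algebra need not be rational, so the Zhu algebra found in \cite{DLR} does not by itself decide the conjecture. The first higher Zhu algebra of the proper subalgebra $L(\ha,0)_\F\subset E_\F$ in characteristic $7$ is computed in \cite{HH}. We do not determine the characters of that subalgebra.

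Here is the plan. Section 2 fixes conventions. Section 3 proves the theorem on strongly graded algebras, and Section 4 treats their intertwining operators. Section 5 proves the conjecture. In Section 6 we study FVOAs over the algebraic $\D$-integers. In Section 7 we lift modular FVOAs to that ring, and in Section 8 we descend to $\D$.

Throughout, $R$ is a commutative $\D$-algebra, and a subscript $R$ denotes extension of scalars.

\section{Basics}

A vertex superalgebra $V$ over $R$ is always graded, $V=\bigoplus_{n\in\ha\Z_{\ge0}}V_n$, with $\1\in V_0$ and $u_mv\in V_{s+t-m-1}$ for $u\in V_s$, $v\in V_t$. Its odd part is the sum of the $V_n$ with $n\notin\Z$. If the odd part is zero, $V$ is a vertex algebra. We write $e^{x\partial}u=Y(u,x)\1$. Then $Y(e^{x\partial}u,z)=Y(u,z+x)$ on every module, and $e^{x\partial}Y(u,z)e^{-x\partial}=Y(u,z+x)$ on $V$.

All modules are admissible: $M=\bigoplus_{n\in\ha\Z}M(n)$, the grading is bounded below, and $u_m$ has degree $\wt u-m-1$. They need not be free over $R$. Submodules are graded, and homomorphisms have degree $0$ unless we say otherwise. Over a field, $V$ is \emph{simple} if it is an irreducible $V$-module, and \emph{rational} if all modules are completely reducible. Irreducible modules are counted up to a shift of the grading.

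Let $V=V^0\oplus V^1$ be a $\Z_2$-grading in which $V^0$ is even and $V^1$ is either even or odd. We call $V$ \emph{strongly graded} if
\begin{equation}\label{strong}
\1=\sum_j(b_j)_{m_j}b_j'
\end{equation}
for finitely many homogeneous $b_j,b'_j\in V^1$. We fix such an expression, with all terms nonzero and of weight $0$.

Let $\e\in\{0,1\}$. A \emph{graded $\e$-twisted module} is a module $W=W^0\oplus W^1$ on which $Y(a,z)$, for $a\in V^i$, has exponents in $\Z+i\e/2$ and maps $W^j$ to $W^{i+j}$. Thus $\e=0$ is the untwisted case. For homogeneous $a,b$ put
$$N=N(a,b)=(2\wt a+2)(2\wt b+2).$$
Then $a_mb=0$ for $m\ge N$, and $N$ is odd exactly when $a$ and $b$ are both odd. The twisted Jacobi identity is equivalent to the two identities
\begin{align}
(z-w)^NY(a,z)Y(b,w)&=(w-z)^NY(b,w)Y(a,z),\label{loc}\\
\big[(z-w)^NY(a,z)Y(b,w)\big]_{z=w+x}&=x^NY(Y(a,x)b,w).\label{ass}
\end{align}
The usual proofs \cite{DL,L} apply, since the binomial coefficients that occur lie in $\D$.

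Put $k_j=N(b_j,b_j')-m_j-1$, and write $(y-y')^{N(b_j,b_j')}Y(b_j,y)Y(b'_j,y')=\sum f^j_{e,e'}y^ey'^{e'}$. Then (\ref{strong}) and (\ref{ass}) give
\begin{equation}\label{contr}
\sum_j\ \sum_{e+e'=k_j}\binom{e}{k_j}f^j_{e,e'}={\rm id}.
\end{equation}
We call the operation on the left \emph{contraction}. It shows that $V^1$ kills no nonzero vector of $W$, and that $W^1$ is spanned by the vectors $c_mv$ with $c\in V^1$, $v\in W^0$.

Now let $V$ be a vertex algebra. For a module $M$ put $\overline M=\prod_nM(n)$, with projections $\pi_n$. An \emph{intertwining operator} is a linear map $I:M_1\otimes M_2\to\overline{M_3}$ such that, for all $a,u,v,n$, the series
$$\pi_nY(a,z)I(u,v),\qquad \pi_nI(Y(a,z-1)u,v),\qquad \pi_nI(u,Y(a,z)v)$$
are the expansions at $\infty$, $1$ and $0$ of one element of $M_3(n)[z^{\pm1},(z-1)^{-1}]$. These maps form an $R$-module $\I_V(M_1,M_2;M_3)$, which is not affected by shifts of the gradings. The condition is the Jacobi identity for an operator $I(u,z)$ evaluated at $z=1$, and the gradings restore the variable. In components it is a system of linear equations, which includes
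\begin{equation}\label{comm}
a_mI(u,v)-I(u,a_mv)=\sum_{j\ge0}\binom mjI(a_ju,v).
\end{equation}
The $L(-1)$-derivative property follows from (\ref{comm}) for $L(0)$. So over a field we recover the fusion rules of \cite[Section 2]{DLR}.

\begin{de}
A vertex algebra $V$ over $R$ is \emph{split} if there are modules $\Lambda_1,\dots,\Lambda_s$, with homogeneous subspaces free of finite rank and lowest degree $0$, such that
$$(X_1,\dots,X_s)\mapsto\bigoplus_i\Lambda_i\otimes_RX_i$$
is an equivalence from $s$-tuples of graded $R$-modules, bounded below, to $V$-modules. We call the $\Lambda_i$ the \emph{basic} modules.
\end{de}

If $S$ is an $R$-algebra, a $V_S$-module is a $V$-module with a commuting action of $S$. So if $V$ is split, then $V_S$ is split with basic modules $(\Lambda_i)_S$. Over a field, a split algebra is rational and its basic modules are its irreducible modules.

\section{Modules for strongly graded algebras}

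In this section $V=V^0\oplus V^1$ is strongly graded and $M$ is a $V^0$-module. We recover an action of $V^1$ from $M$.

A tuple $\ba=(a_1,\dots,a_n)$ of homogeneous elements of $V^0\cup V^1$ is \emph{even} if an even number of its entries lie in $V^1$. We write $\ba\bb$ for concatenation, and put
$$\Delta_\ba(z)=\prod_{i<j}(z_i-z_j)^{N(a_i,a_j)},\qquad \Delta_{\ba|\bb}(z,y)=\prod_{i,j}(z_i-y_j)^{N(a_i,b_j)}.$$
By (\ref{loc}), the series
$$\Phi_\ba(x)=\Delta_\ba(x)Y(a_1,x_1)\cdots Y(a_n,x_n)\1$$
lies in $V[[x_1,\dots,x_n]]$ and is symmetric in the pairs $(a_i,x_i)$. For even $\ba$ its coefficients lie in $V^0$, and we set
$$F_\ba(w;t)=Y_M\big(\Phi_\ba(w(t_1-1),\dots,w(t_n-1)),w\big)=\sum_{k\in\Z}F_{\ba,k}(t)w^k.$$
Each $F_{\ba,k}(t)$ is a power series in the $t_i-1$. Its coefficients are operators of degree $k+\sum_i\wt a_i-\deg\Delta_\ba$. So for $v\in M$ there is a number $K(\ba,v)$ with $F_{\ba,k}(t)v=0$ for $k<-K(\ba,v)$. Since $\Phi_\ba(x_1+y,\dots,x_n+y)=e^{y\partial}\Phi_\ba(x)$, we also have
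\begin{equation}\label{hom}
F_{\ba,k}(st_1,\dots,st_n)=s^kF_{\ba,k}(t)
\end{equation}
as power series in $s-1$ and the $t_i-1$.

\begin{lem}\label{prod}
Let $\ba,\bb$ be even and $v\in M$. The series
$$P(w_1,w_2)=\Delta_{\ba|\bb}(w_1t,w_2u)F_\ba(w_1;t)F_\bb(w_2;u)v$$
is unchanged when $F_\ba$ and $F_\bb$ are interchanged. In particular its exponents of $w_1$ and $w_2$ are at least $-K(\ba,v)$ and $-K(\bb,v)$. Moreover $P(w,w)=F_{\ba\bb}(w;t,u)v$.
\end{lem}

\begin{proof}
Iterating (\ref{ass}) in $V$ gives
$$\Delta_{\ba|\bb}(\xi+x,y)Y(\Phi_\ba(x),\xi)\Phi_\bb(y)=\Phi_{\ba\bb}(\xi+x,y),$$
which has no negative powers of $\xi$. Write the Jacobi identity on $M$ for $\Phi_\ba(x)$ and $\Phi_\bb(y)$, coefficientwise in $x,y$, using the variables $w_1,w_2$ and $\xi$. Multiply it by the polynomial $\Delta_{\ba|\bb}(\xi+x,y)$. Taking $\Res_\xi$ shows that
$$\Delta_{\ba|\bb}(w_1+x,w_2+y)Y_M(\Phi_\ba(x),w_1)Y_M(\Phi_\bb(y),w_2)$$
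does not depend on the order of the two vertex operators. Taking $\Res_{w_1}$ then shows that its value at $w_1=w_2+\xi$ is $Y_M(\Phi_{\ba\bb}(\xi+x,y),w_2)$. Now put $\xi=0$, $x=w_1(t-1)$ and $y=w_2(u-1)$.
\end{proof}

Let $X$ be an $R$-module, $f\in X[[t_1-1,\dots,t_n-1]]$ and $A\subset\{1,\dots,n\}$. Let $f(s^At)$ be the result of replacing $t_i$ by $st_i$ for $i\in A$. We call $f$ \emph{$A$-finite} if $f(s^At)$ is a Laurent polynomial in $s$ with coefficients in $X[[t-1]]$.

\begin{lem}\label{fin}
Suppose that, for each $i$, either $f$ is $\{i\}$-finite, or there are $j,k$ with $i,j,k$ distinct such that $f$ is $\{i,j\}$-, $\{i,k\}$- and $\{j,k\}$-finite. Then $f$ is a finite sum $\sum_ef_et^e$ with $e\in(\ha\Z)^n$ and $f_e\in X$. Such an expression is unique.
\end{lem}

\begin{proof}
Since $\ha\in R$, the substitution $t_i\mapsto t_i^2$ is an automorphism of $X[[t-1]]$. This gives uniqueness.

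A series $g\in X[[s-1]]$ lies in $\sum_{|m|\le K}Xs^m$ if and only if $s^Kg$ has no terms $(s-1)^m$ with $m>2K$. Hence a power series in $s_1-1,\dots,s_l-1$ which is a Laurent polynomial in each $s_i$ separately is a Laurent polynomial in all of them. So in the second case of the hypothesis, $f(s_1^{\{i,j\}}s_2^{\{i,k\}}s_3^{\{j,k\}}t)$ is a Laurent polynomial in $s_1,s_2,s_3$. Putting $s_1=s_2=s^{1/2}$ and $s_3=s^{-1/2}$ shows that $f(s^{\{i\}}t)$ is a Laurent polynomial in $s^{1/2}$. This now holds for every $i$. Hence $f(s_1t_1,\dots,s_nt_n)$ is a Laurent polynomial in $s_1^{1/2},\dots,s_n^{1/2}$, and we put $t=1$.
\end{proof}

\begin{prop}\label{alg}
Let $\ba$ be even and $v\in M$. Then $F_\ba(w;t)v$ is the expansion at $z=wt$ of a unique series $F_\ba(z)v=\sum_ev_ez^e$ with $e\in(\ha\Z)^n$. Whenever $v_e\ne0$:

(1) $e_i$ is bounded below by a number which depends only on $a_i$ and $v$;

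(2) $e_i\in\Z$ if $a_i\in V^0$, and $e_i\equiv e_j\pmod\Z$ if $a_i,a_j\in V^1$.
\end{prop}

\begin{proof}
By (\ref{hom}), the coefficient of $w_1^kw_2^l$ in $P(w_1,w_2)$ is homogeneous of degree $k$ in $t$. So Lemma \ref{prod} and symmetry show that $F_{\ba,k}(t)v$ is $A$-finite whenever the subtuple $\ba_A$ is even. If $\ba$ has no entries in $V^1$, or at least four, then Lemma \ref{fin} applies. We obtain the series $F_\ba(z)v$, and its exponents satisfy
\begin{equation}\label{bound}
\sum_{i\in A}e_i\in\Z,\qquad\sum_{i\in A}e_i\ge-K(\ba_A,v)\qquad\text{whenever $\ba_A$ is even.}
\end{equation}
This gives (2) in these cases, and also (1) if there are no entries in $V^1$.

Now let $\ba$ be any even tuple with an entry in $V^1$, and let $\bc=(b_j,b_j')$ be one of the pairs in (\ref{strong}). The above applies to $\ba\bc$. We recover $P(w_1,w_2)$ from $P(w,w)$ by separating the degrees in $t$. Hence
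$$F_\ba(w_1;t)F_\bc(w_2;u)v=\Delta_{\ba|\bc}(z,y)^{-1}F_{\ba\bc}(z,y)v,\qquad z=w_1t,\quad y=w_2u,$$
where the inverse is expanded in nonnegative powers of $y$. Take the coefficient of $w_2^{k_j}(u_1-1)^{k_j}(u_2-1)^0$ and sum over $j$. By the definition of $F_\bc$ and (\ref{strong}), the left side becomes $F_\ba(w_1;t)v$.

On the right side only the terms of total degree $k_j$ in $y$ contribute. Such a term arises from a monomial $z^ey_1^{f_1}y_2^{f_2}$ of $F_{\ba\bc}v$ and a monomial of $\Delta_{\ba|\bc}^{-1}$. Its exponent of $z_i$ is
$$e_i-N(a_i,b_j)-N(a_i,b_j')-l_i,\qquad\text{where }l_i\in\Z_{\ge0},\quad\sum_il_i=k_j-f_1-f_2.$$
Apply (\ref{bound}) to $\ba\bc$, with a bound $K$ depending only on $a_i$ and $v$. We get $-K\le f_1+f_2\le k_j$, so $l_i\le k_j+K$. If $a_i\in V^0$ then $e_i\ge-K$. If $a_i\in V^1$ then
$$2e_i=(e_i+f_1)+(e_i+f_2)-(f_1+f_2)\ge-2K-k_j.$$
This proves the existence of $F_\ba(z)v$ and (1). Property (2) is inherited from $\ba\bc$.
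\end{proof}

We say that a $V^0$-module has \emph{type $\e$} if it is the part $W^0$ of a graded $\e$-twisted module.

\begin{thm}\label{dade}
Let $V$ be strongly graded over $R$. Every $V^0$-module is, uniquely and functorially, a direct sum of a module of type $0$ and a module of type $1$. The functor $W\mapsto W^0$ is an equivalence from graded $\e$-twisted $V$-modules to $V^0$-modules of type $\e$.
\end{thm}

\begin{proof}
For even $\ba$ let $G_\ba(z)=\Delta_\ba(z)^{-1}F_\ba(z)$, expanded in the domain $|z_1|\gg\dots\gg|z_n|$. Then $G_{(a)}(z)=Y_M(a,z)$ for $a\in V^0$, and Lemma \ref{prod} gives
\begin{equation}\label{mult}
G_{\ba\bb}(z,y)=G_\ba(z)G_\bb(y).
\end{equation}

1) \emph{The decomposition.} If $\ba$ has an entry in $V^1$, write $G_\ba=G^0_\ba+G^1_\ba$, where the exponents belonging to such entries lie in $\Z+\e/2$ in $G_\ba^\e$. Define $F^\e_\ba$ similarly. By (\ref{mult}) and Proposition \ref{alg}(2), $G^\e_\ba G_\bb^{\e'}=0$ for $\e\ne\e'$.

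Let $p_\e$ be the contraction of the series $F^\e_{(b_j,b_j')}$. It has degree $0$, and $p_0+p_1={\rm id}$. Also $p_0p_1=p_1p_0=0$, and $G_\ba^\e=G_\ba p_\e=p_\e G_\ba$. For $a\in V^0$ we have $Y_M(a,z)G^\e_{(b_j,b_j')}=G^\e_{(a,b_j,b_j')}$. Hence $p_{\e'}Y_M(a,z)p_\e=0$ for $\e'\ne\e$. So $M=p_0M\oplus p_1M$ is a functorial decomposition into submodules. From now on assume $M=p_\e M$.

2) \emph{The construction.} Let $\T=\T^0\oplus\T^1$ be the free associative algebra on symbols $a_m$, linear in $a\in V^i$, with $m\in\Z+i\e/2$. By (\ref{mult}), the coefficients of the $G_\ba$ make $M$ a $\T^0$-module. Put
$$\widetilde M=(\T\otimes_{\T^0}M)/\mathcal N,\qquad \mathcal N=\{\xi\in\T^1\otimes_{\T^0}M\mid\T^1\xi=0\}.$$
This is a graded $\T$-module with $\widetilde M^0=M$. Let $Y(a,z)=\sum a_mz^{-m-1}$, and write $Y(\ba,z)=Y(a_1,z_1)\cdots Y(a_n,z_n)$. By construction, an identity among the vectors $Y(\ba,z)v$ holds in $\widetilde M$ once it holds after applying $Y(\bc,y)$ for all $\bc$ such that $\bc\ba$ is even.

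3) \emph{The axioms.} For such $\bc$ and $v\in M$,
$$\Delta_\ba(z)Y(\bc,y)Y(\ba,z)v=\Delta_\bc(y)^{-1}\Delta_{\bc|\ba}(y,z)^{-1}F_{\bc\ba}(y,z)v.$$
The inverses involve only nonnegative powers of $z$. So by Proposition \ref{alg}(1), $\Delta_\ba(z)Y(\ba,z)v$ has exponents bounded below, and it is symmetric in the pairs $(a_i,z_i)$. Dividing by the factors of $\Delta_\ba$ that are not needed, we obtain the truncation property and (\ref{loc}) on $\widetilde M$.

To prove (\ref{ass}), consider it in $V$, with $Y(\bc,\cdot)$ applied on the left and $Y(\bd,\cdot)\1$ on the right, where $\bc(a,b)\bd$ is even. Fix a power of $x$ and clear denominators. The result is a linear identity between $\Phi_{\bc(a,b)\bd}$ and some $\Phi_{\bc(a_mb)\bd}$. It involves only divided-power derivatives, the identification of two variables, and multiplication by polynomials in the differences of the variables. Now $F_\ba(z)$ expands to $Y_M(\Phi_\ba(z-w),w)$, and this expansion is injective and compatible with the three operations. So the same identity holds for the series $F$. Restoring the denominators gives it for the series $G$, and this is (\ref{ass}) on $\widetilde M$. The identity $Y(\1,z)={\rm id}$ is obtained in the same way.

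Suppose that $M$ vanishes below degree $n_0$, and let $\xi\in\widetilde M^1$ have degree $\delta$. In $(y-y')^{N(b_j,b_j')}Y(b_j,y)Y(b_j',y')\xi$ the exponents of $y'$ are at least $n_0-\delta-\wt b_j'$. By (\ref{loc}), those of $y$ are at least $n_0-\delta-\wt b_j$. So (\ref{contr}) gives $\xi=0$ when $\delta$ is sufficiently negative. Thus $\widetilde M$ is a graded $\e$-twisted module.

4) \emph{Uniqueness.} Let $W$ be a graded $\e$-twisted module and $M=W^0$. Iterating (\ref{ass}) shows that $G_\ba(z)=Y_W(\ba,z)$ on $M$. So $p_\e={\rm id}$, and there is a natural map $\T\otimes_{\T^0}M\to W$. By the two consequences of (\ref{contr}), it is onto with kernel $\mathcal N$. Hence $M\mapsto\widetilde M$ is inverse to $W\mapsto W^0$.
\end{proof}

For $M$ of type $\e$ we put $S(M)=\widetilde M^1$. Interchanging the two parts of a graded module shows that $S$ is an autoequivalence of the modules of type $\e$, with $S^2\cong{\rm id}$. By the uniqueness in the theorem, $\widetilde M$ and $S(M)$ are compatible with tensoring $M$ by an $R$-module, and with extension of scalars.

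\begin{cor}
Let $V$ be a simple vertex algebra over a field of characteristic different from $2$, and let $\sigma$ be an automorphism of order $2$. If $V$ is rational and $\sigma$-rational, then $V^\sigma$ is rational.
\end{cor}

\begin{proof}
For $0\ne v\in V^1$ the vectors $a_mv$ span $V$, so $V$ is strongly graded by the eigenspaces of $\sigma$. A $\Z_2$-graded submodule of a graded $\e$-twisted module is the image of a module projection, and averaging makes the projection $\Z_2$-graded. By Theorem \ref{dade}, every submodule of a $V^\sigma$-module has a complement.
\end{proof}

\section{Intertwining operators}

We keep the strongly graded algebra $V$. Let $M_i$ be $V^0$-modules of types $\e_i$, and let $I\in\I_{V^0}(M_1,M_2;M_3)$.

Take $b,c\in V^1$ and any $N\ge0$ for which (\ref{loc}) and (\ref{ass}) hold. The series $C(z,w)=(z-w)^NY(b,z)Y(c,w)$ acts on each $M_i\subset\widetilde M_i$. Fix $u\in M_1$, $v\in M_2$ and a degree $n$. By (\ref{loc}) we can choose
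$$\gamma\in\Z+\e_1/2,\qquad\alpha\in\Z+\e_2/2,\qquad\beta\in\Z+\e_3/2$$
such that $(zw)^\gamma C(z,w)u$ and $(zw)^\alpha C(z,w)v$ have no negative powers, and $(zw)^{-\beta}\pi_nC(z,w)$ has no positive powers on $M_3$.

\begin{lem}\label{two-point}
If $\e_1+\e_2+\e_3$ is odd, then $I=0$. Otherwise there is a polynomial $Q\in M_3(n)[z,w]$, of degree at most $\alpha+\beta+\gamma$ in each variable, such that
\begin{align*}
Q&=(zw)^\alpha((z-1)(w-1))^\gamma\,\pi_nI(C(z-1,w-1)u,v)&&\text{in }M_3(n)[[z-1,w-1]],\\
Q&=(-1)^{2\gamma}(zw)^\alpha((1-z)(1-w))^\gamma\,\pi_nI(u,C(z,w)v)&&\text{in }M_3(n)[[z,w]].
\end{align*}
\end{lem}

\begin{proof}
Put $z=w+x$. By (\ref{ass}), each coefficient of $x$ in $C(z,w)$ is a vertex operator of $V^0$. So the three series obtained by inserting $C$ into $\pi_nI$ are the expansions of one element $\Psi\in M_3(n)[w^{\pm1},(w-1)^{-1}][[x]]$. Let
$$Q=w^{2\alpha}(w-1)^{2\gamma}\Big(1+\frac xw\Big)^\alpha\Big(1+\frac x{w-1}\Big)^\gamma\Psi.$$
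Its expansions at $w=1$ and $w=0$ are the two series in the statement. They have no poles, so $Q\in M_3(n)[w][[x]]$.

The expansion of $Q$ at $\infty$ lies in $(zw)^\delta M_3(n)[[z^{-1},w^{-1}]]$, where $\delta=\alpha+\beta+\gamma$. Its homogeneous component of degree $d\le2\delta$ is $w^df_d(z/w)$ with $f_d\in t^\delta M_3(n)[t^{\pm1}]$. The coefficient of $x^k$ in this component is $w^{d-k}$ times the coefficient of $(t-1)^k$ in $f_d$. It must vanish for $k>d$. So $f_d$ is a polynomial in $t$ of degree at most $d$.

If $\delta\in\Z$, it follows that $Q$ is a polynomial with the stated degrees. If $\delta\notin\Z$, uniqueness in Lemma \ref{fin} gives $f_d=0$. Then $I(u,C(z,w)v)=0$ for all $b,c,u,v$, and contraction gives $I=0$.
\end{proof}

The next result says that $V^1$ is a simple current over any base.

\begin{prop}\label{current}
Let $M$ be a $V^0$-module of type $\e$ and $W$ any $V^0$-module. Every $I\in\I_{V^0}(V^1,M;W)$ has the form $I(c,v)=J(Y(c,1)v)$, where the homogeneous components of $J:S(M)\to\overline W$ are $V^0$-homomorphisms of various degrees.
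\end{prop}

\begin{proof}
The module $V^1$ has type $0$. By Lemma \ref{two-point} we may assume that $W$ has type $\e$. Fix $n$. For $b,c,u\in V^1$ and $v\in M$ let
$$A(z,w)=\frac{Q(z,w)}{(zw)^\alpha((z-1)(w-1))^\gamma(z-w)^N}.$$
For $|w|\ll|z|\ll1$ it expands to $\pi_nI(u,Y(b,z)Y(c,w)v)$. The coefficients of the series $Y(c,w)v$ span $S(M)$. So for every $\xi\in S(M)$, the series $\pi_nI(u,Y(b,z)\xi)$ is the expansion at $0$ of a unique
$$r_{b,u,\xi}(z)\in z^{\e/2}W(n)[z^{\pm1},(z-1)^{-1}].$$
Let $\eta=(-1)^N$, which is $1$ or $-1$ according as $V^1$ is even or odd. Define
$$\pi_nJ(\xi)=\eta\sum_j\Res_{z=1}(z-1)^{m_j}r_{b_j,b_j',\xi}(z),\qquad g(w)=\eta\sum_j\Res_{z=1}(z-1)^{m_j}A_j(z,w).$$
Here $A_j$ is $A$ for $b=b_j$ and $u=b_j'$, expanded in powers of $z-1$. Then $g$ belongs to $w^{\e/2}W(n)[w^{\pm1},(w-1)^{-1}]$, and its expansion at $0$ is $\pi_nJ(Y(c,w)v)$.

For $|z-1|\ll|w-1|\ll1$ the function $\eta A$ expands to $\pi_nI(Y(c,w-1)Y(b,z-1)u,v)$. By (\ref{strong}), the expansion of $g$ at $1$ is therefore $\pi_nI(Y(c,w-1)\1,v)$. This has no pole. Hence $\pi_nJ(Y(c,w)v)$ is a Laurent polynomial in $w^{1/2}$, and its value at $w=1$ is $\pi_nI(c,v)$.

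Let $a\in V^0$ and $B=a_mJ-Ja_m$. Both $I$ and $Y(\cdot,1)$ satisfy (\ref{comm}), so $\pi_nB(Y(c,1)v)=0$ for all $c$ and $v$. Replacing $c$ by $e^{x\partial}c$, we see that the Laurent polynomial $\pi_nB(Y(c,w)v)$ has zero expansion at $w=1+x$. Hence $B=0$.
\end{proof}

\section{The even part of the free fermion}

We recall the construction from \cite[Section 4]{DLR}. For $Z=\Z+\ha$ or $Z=\Z$, let $V(\D a,Z)$ be the Fock module for the relations
$$a(m)a(n)+a(n)a(m)=\delta_{m+n,0}\qquad(m,n\in Z).$$
It has a basis of monomials in the $a(m)$ with $m\le0$. The module $V(\D a,\Z+\ha)$ is a vertex operator superalgebra generated by the field $a(z)=\sum a(m)z^{-m-1/2}$, and $V(\D a,\Z)$ is a twisted module for it. Put
$$E=L_0=V(\D a,\Z+\tfrac12)_{\bar0},\qquad L_{\ha}=V(\D a,\Z+\tfrac12)_{\bar1},\qquad L_{\se}=V(\D a,\Z)_{\bar0}\cong V(\D a,\Z)_{\bar1}.$$
We grade each $L_h$ so that its top monomial $v_h$ has degree $0$. The complexification of $L_h$ is $L(\ha,h)$.

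\begin{thm}\label{Esplit}
The vertex algebra $E$ is split over $\D$, with basic modules $L_0$, $L_{\ha}$ and $L_{\se}$.
\end{thm}

\begin{proof}
The superalgebra $V(\D a,\Z+\ha)$ is strongly graded by parity, because $a(\ha)a(-\ha)\1=\1$. Let $W$ be a graded $\e$-twisted module. The operators $a(m)$ satisfy the Clifford relations on $W$ and determine its module structure. For $m>0$ the operators $a(m)a(-m)$ are commuting idempotents, and almost all of them fix any given vector. Hence
$$W=\wedge[a(-m)\mid m>0]\otimes\Omega,\qquad \Omega=\{v\in W\mid a(m)v=0\text{ for }m>0\}.$$
If $\e=0$, then $\Omega^0,\Omega^1$ is an arbitrary pair of graded $\D$-modules bounded below, and $W^0=L_0\otimes\Omega^0\oplus L_{\ha}\otimes\Omega^1$ up to a shift in the second term. If $\e=1$, then $a(0)$ acts on $\Omega$ with square $\ha$. So $\Omega^1=a(0)\Omega^0$ and $W^0=L_{\se}\otimes\Omega^0$. In both cases homomorphisms correspond to maps of these graded $\D$-modules. Now apply Theorem \ref{dade}.
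\end{proof}

\begin{thm}\label{Efusion}
Let $X$ be any $\D$-module. If $L_{h_3}$ does not occur in $L_{h_1}\times L_{h_2}$ according to (\ref{ising}), then $\I_E(L_{h_1},L_{h_2};L_{h_3}\otimes X)=0$. If it does occur, the top coefficient $I\mapsto\pi_0I(v_{h_1},v_{h_2})$ is an isomorphism from this module to $X$.
\end{thm}

\begin{proof}
We first prove the vanishing and the injectivity. If $h_1=0$, then $J=I(\1,\cdot)$ commutes with $E$, and $I(u,v)=J(Y(u,1)v)$. If $h_1=\ha$, we use Proposition \ref{current}; here $S$ interchanges $L_0$ and $L_{\ha}$ and fixes $L_{\se}$, up to shifts. In both cases the claims follow from Theorem \ref{Esplit}.

Let $h_1=\se$. By Lemma \ref{two-point}, $I=0$ unless exactly one of $h_2,h_3$ is $\se$. This is the required vanishing. In the remaining cases put $\phi(u)=\pi_0I(u,v_{h_2})$, and assume $\phi(v_{\se})=0$. We show that $\phi(u)=0$ for all monomials $u$, by induction on the degree.

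The only monomial of degree $1$ is $a(-1)a(0)v_{\se}=2L(-1)v_{\se}$. By (\ref{comm}) for $L(0)$,
$$\phi(L(-1)v_{\se})=(h_3-h_2-\tfrac1{16})\phi(v_{\se})=0.$$
Any monomial of larger degree is $u=a(-m)a(n)u'$ with $m\ge2$ and $n\le0$, and $\phi(u')=0$ by induction. Apply Lemma \ref{two-point} to $u'$, $v_{h_2}$ and $\pi_0$, with $C(z,w)=(z-w)a(z)a(w)$. We may take $\alpha=0,1,\ha$ according as $h_2=0,\ha,\se$, and $\beta$ by the same rule for $h_3$. So $\alpha+\beta\le\frac32$.

Since $C(w,w)={\rm id}$ and $\phi(u')=0$, the polynomial $Q$ is divisible by $z-w$. The quotient has degree at most $\alpha+\beta+\gamma-1$ in $z$. Therefore
$$z^\alpha\,\phi\big(a(z-1)a(n)u'\big),$$
expanded in powers of $z-1$, has no terms of exponent greater than $\alpha+\beta-1\le\ha$. The vanishing of the coefficient of $(z-1)^{m-1/2}$ expresses $\phi(u)$ through the $\phi(a(-m+j)a(n)u')$ with $j\ge1$. These are zero by induction. Thus $\phi=0$.

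By (\ref{comm}), the set of $v$ with $\pi_0I(\cdot,v)=0$ is stable under all modes of positive degree. It contains $v_{h_2}$, so it is $L_{h_2}$. Using (\ref{comm}) again, $\pi_0b_mI=0$ for all $b\in E$ and all $m$. The vectors of $L_{h_3}\otimes X$ killed by all $\pi_0b_m$ form a submodule with nothing in degree $0$. It is zero by Theorem \ref{Esplit}. Hence $I=0$.

For surjectivity, take a nonzero complex intertwining operator $I_0$ of the given type \cite{DMZ,W}. By injectivity for $X=\C$, we can normalize its top coefficient to be $1$. By injectivity for $X=\C/\D$, it then maps $L_{h_1}\otimes L_{h_2}$ into $\overline{L_{h_3}}$. For $x\in X$ the operator $I_0\otimes x$ has top coefficient $x$.
\end{proof}

\begin{cor}\label{conj}
For every field $\F$ with $\ch\F\ne2$, and in particular for $\ch\F=7$, the vertex operator algebra $E_\F$ is rational. Its irreducible modules are the three $(L_h)_\F$, and its fusion rules are (\ref{ising}).
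\end{cor}

Fix $r\ge1$ and let $T=E^{\otimes r}$. For $h\in\{0,\ha,\se\}^r$ put $L_h=L_{h_1}\otimes\dots\otimes L_{h_r}$ and $|h|=\sum_ih_i$. The modes of one tensor factor are homomorphisms for the others. So we can apply Theorems \ref{Esplit} and \ref{Efusion} to one factor at a time. It follows that $T$ is split with basic modules $L_h$. Also $\I_T(L_h,L_{h'};L_{h''}\otimes X)$ is $X$ if all $r$ coordinates are allowed by (\ref{ising}), and is zero otherwise.

\section{Framed vertex operator algebras}

Let $V$ be a vertex algebra over $R$ containing $T_R$ as a graded subalgebra. Then
$$V=\bigoplus_hL_h\otimes U_h$$
with graded multiplicity spaces $U_h$. For $0\le j\le r$, let $V^{(j)}$ be the sum of the terms with $h_1,\dots,h_j\ne\se$. Let $V^{(r+j)}$ be the sum of the terms of $V^{(r)}$ with $h_1=\dots=h_j=0$. By the fusion rules of $T$ we obtain a chain of subalgebras
\begin{equation}\label{chain}
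V=V^{(0)}\supset V^{(1)}\supset\dots\supset V^{(2r)}=T\otimes U_0.
\end{equation}
Each $V^{(j-1)}$ is $\Z_2$-graded by $V^{(j)}$ and the sum of the remaining terms. The \emph{length} of $V$ is the number of proper inclusions in (\ref{chain}).

\begin{de}\label{framed}
(1) Let $\F$ be an algebraically closed field with $\ch\F\ne2$. An \emph{FVOA over $\F$} is a simple vertex algebra $V\supset T_\F$ with $U_0=\F\1$.

(2) An \emph{$R$-model} is a vertex algebra $V\supset T_R$ with the following properties: $U_0=R\1$; each $U_h$ is free of finite rank and concentrated in degree $|h|$; and each proper step of (\ref{chain}) is strongly graded.

In both cases, isomorphisms are required to be the identity on $T$.
\end{de}

If $\ch\F\ne7$, then $E_\F=L(\ha,0)_\F$ by \cite[Theorem 5.1]{DLR}, so $T_\F$ is the algebra generated by a Virasoro frame. A complex FVOA in the usual sense satisfies (1) by \cite{DGH}. The converse is part of Theorem \ref{lift}.

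Models are stable under extension of scalars. If a model $V$ has positive length, the first proper step of (\ref{chain}) gives a strong grading
$$V=U\oplus L,$$
in which $U$ is a model of smaller length. All inductions below use this decomposition. We write $L(n)$ for the Virasoro operators of the conformal vector of $T$.

\begin{lem}\label{div}
(1) The operators $L(\pm1)^n/n!$ preserve each $L_h$, and so act on every $T$-module.

(2) Let $V\supset T_R$, and let $W\subset V$ be a $T$-submodule stable under $e^{x\partial}$. If each multiplicity space of $W$ is concentrated in one degree, then $e^{x\partial}=e^{xL(-1)}$ on $W$.
\end{lem}

\begin{proof}
(1) We may take $r=1$. We have $\frac1{n!}({\rm ad}\,L(1))^na(m)=\binom{-m-1/2}{n}a(m+n)$, and $L(1)$ kills the Fock vacuum. This gives the claim for $L(1)$. The operator $L(-1)$ is adjoint to $L(1)$ for the form in which the monomials are orthogonal with norms $1$ or $\ha$. This gives the claim for $L(-1)$.

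(2) Both operators conjugate $Y(b,z)$ to $Y(b,z+x)$ for $b\in T$. So the coefficient of $x^n$ in $e^{-xL(-1)}e^{x\partial}$ is a $T$-endomorphism of $W$ of degree $n$. It is zero for $n>0$.
\end{proof}

In particular, a model is a vertex operator algebra with the conformal vector of $T$.

Let $\A$ be the integral closure of $\D$ in $\C$. Its finitely generated ideals are principal, so finitely generated torsion-free $\A$-modules are free. Every unit of $\A$ is a square. Every algebraically closed field $\F$ with $\ch\F\ne2$ admits a homomorphism $\A\to\F$, and we fix one. For $\F=\C$ we take the inclusion.

\begin{prop}\label{split}
Every $\A$-model $V$ is split, and $V$ is one of its basic modules. Each basic module is, as a $T$-module, a finite direct sum of shifts of modules $L_h$.
\end{prop}

\begin{proof}
This holds for $T_\A$. Let $V=U\oplus L$, and assume the result for $U$. A basic $U$-module $\Lambda$ has $\End\Lambda=\A$. So it is indecomposable and has a type.

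Let $\Lambda$ have type $0$. Then $S(\Lambda)$ is also indecomposable, so $S(\Lambda)=\Lambda'\otimes X$ with $\Lambda'$ basic and $X$ concentrated in one degree. From $S^2\cong{\rm id}$ we see that $X$ is an invertible $\A$-module, hence free of rank one. Thus $S$ permutes the basic modules of type $0$, up to shifts. If $\Lambda'=\Lambda$, the shift is zero, again because $S^2\cong{\rm id}$.

Let $W$ be a $V$-module, and let $W^\sigma$ be its twist by the involution $\sigma$ which is $-1$ on $L$. Then $W\otimes\A[\Z_2]$ is a graded module whose even part is $W$. So $W$ has type $0$ over $U$, and Theorem \ref{dade} gives
$$\widetilde W\cong W\oplus W^\sigma,\qquad\Hom_V(\widetilde M,W)=\Hom_U(M,W)$$
for every $M$ of type $0$.

For each two-element orbit $\{\Lambda,\Lambda'\}$ of $S$, take the $V$-module $\widetilde\Lambda$. For each fixed point $\Lambda$ we have $\End_V\widetilde\Lambda=\A\oplus\A\theta$, where $\theta$ is odd and invertible. We may scale $\theta$ so that $\theta^2=1$, and we take its two eigenspaces. Each is isomorphic to $\Lambda$ as a $U$-module.

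Let $\Gamma_1,\dots,\Gamma_s$ be the $V$-modules so obtained, shifted to start in degree $0$. The formula for $\Hom_V$ shows that $(X_i)\mapsto\bigoplus_i\Gamma_i\otimes X_i$ is fully faithful. Its image is closed under direct summands and contains every $\widetilde W$. So it contains every $W$, and $V$ is split.

Finally, $L=S(U)$ is not a shift of $U$, since it does not contain $T$. Hence $V=\widetilde U$ is basic.
\end{proof}

It follows that $V_\F$ is a simple and rational FVOA. In particular $V_\C$ is an FVOA in the usual sense. It is strongly rational, so its modules form a vertex tensor category \cite{DGH,H}.

\begin{prop}\label{fusion}
Let $\Lambda_1,\Lambda_2,\Lambda_3$ be basic modules for an $\A$-model $V$. Then $\I_V(\Lambda_1,\Lambda_2;\Lambda_3)$ is free of finite rank, and the natural map
$$\I_V(\Lambda_1,\Lambda_2;\Lambda_3)\otimes\F\to\I_{V_\F}\big((\Lambda_1)_\F,(\Lambda_2)_\F;(\Lambda_3)_\F\big)$$
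is an isomorphism.
\end{prop}

\begin{proof}
Let $N^V_\F(\Lambda_1,\Lambda_2;\Lambda_3)$ be the dimension of the target. By Section 5, the module $\I_T(\Lambda_1,\Lambda_2;\Lambda_3)$ is free of finite rank and is compatible with extension of scalars. Inside it, $\I_V$ is cut out by linear equations with coefficients in $\A$. So $\I_V$ is a direct summand of rank $N^V_\C$, and the natural map is injective. Hence $N^V_\F\ge N^V_\C$.

We prove equality by induction on the length. Let $V=U\oplus L$. For $s=(s_1,s_2)\in\Z_2^2$ let $\Lambda_i^s$ be the twist of $\Lambda_i$ by $\sigma^{s_i}$, where $i=1,2$. These are again basic. We claim that
\begin{equation}\label{ineq}
\sum_sN^V_\F(\Lambda_1^s,\Lambda_2^s;\Lambda_3)\le N^U_\F(\Lambda_1,\Lambda_2;\Lambda_3).
\end{equation}
Let $I_s$ be $V_\F$-intertwining operators of the four types on the left, and suppose that $\sum_sI_s=0$. For $a\in L_\F$ let $\rho_s(z)$ be the rational function which expands at $\infty$ to $\pi_nY(a,z)I_s(u,v)$. The expansion of $\sum_s(-1)^{s_1}\rho_s$ at $1$ is $\sum_s\pi_nI_s(Y(a,z-1)u,v)=0$. So $L_\F$ kills every component of $\sum_s(-1)^{s_1}I_s(u,v)$, and this sum vanishes by (\ref{contr}). The expansion at $0$ gives the same conclusion for $s_2$. Repeating the argument, $\sum_s\chi(s)I_s=0$ for all four characters $\chi$ of $\Z_2^2$. Thus every $I_s$ is zero, which proves (\ref{ineq}).

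Over $\C$ there is equality in (\ref{ineq}). Indeed, induction from $U_\C$ to $V_\C$ is a tensor functor and is left adjoint to restriction \cite{KO,CKM}. It sends a $V_\C$-module $W$ to $W\oplus W^\sigma$, so
$$\Hom_{U_\C}(W_1\boxtimes_{U_\C}W_2,W_3)=\Hom_{V_\C}\big((W_1\oplus W_1^\sigma)\boxtimes_{V_\C}(W_2\oplus W_2^\sigma),W_3\big).$$
By induction on the length, $N^U_\F=N^U_\C$. Therefore
$$\sum_sN^V_\F\le N^U_\F=N^U_\C=\sum_sN^V_\C\le\sum_sN^V_\F,$$
and equality holds term by term.
\end{proof}

\section{Lifting modular FVOAs}

We will use the following case of \cite[Theorem 3.9]{CKL}. Let $U$ be a strongly rational vertex operator algebra over $\C$. Let $J$ be a simple current with integral weights and $J\boxtimes J\cong U$. Then $U\oplus J$ has a $\Z_2$-graded product, extending the module structure and nonzero on $J\times J$, which makes it either a vertex operator algebra or a $\Z$-graded superalgebra with odd part $J$.

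\begin{thm}\label{lift}
Let $\F$ be algebraically closed with $\ch\F\ne2$. Every FVOA over $\F$ is isomorphic to $V_\F$ for some $\A$-model $V$. For any two $\A$-models $V,V'$, extension of scalars is a bijection from the isomorphisms $V\to V'$ to the isomorphisms $V_\F\to V'_\F$.
\end{thm}

\begin{proof}
Let $\mathcal V$ be an FVOA over $\F$. If its length is $0$, then $\mathcal V=T_\F$. Otherwise write $\mathcal V=\mathcal U\oplus\mathcal L$ using the first proper step of (\ref{chain}). For every nonzero homogeneous $v$, the vectors $a_mv$ span $\mathcal V$. Taking $v$ in $\mathcal U$ or $\mathcal L$, we see that $\mathcal U$ is simple, that $\mathcal L$ is an irreducible $\mathcal U$-module, and that the grading is strong. By induction $\mathcal U=U_\F$ for an $\A$-model $U$. By Proposition \ref{split}, $\mathcal L$ is $\Lambda_\F$ for a basic $U$-module $\Lambda$, shifted so that its lowest degree is some integer $d$. The proof continues in three steps.

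1) \emph{The product lifts.} Apply Proposition \ref{current} to $\mathcal V$. For each irreducible $\mathcal U$-module $M$, the fusion rule $N(\mathcal L,M;W)$ is $1$ for the irreducible module $W=S(M)$, and is $0$ for all other irreducible $W$. By Proposition \ref{fusion}, $\Lambda_\C$ is a simple current with $\Lambda_\C\boxtimes\Lambda_\C\cong U_\C$, and $\I_U(\Lambda,\Lambda;U)$ has a single generator $\mu$. After rescaling the identification of $\mathcal L$ with $\Lambda_\F$, the product on $\mathcal L\times\mathcal L$ is $\mu_\F$.

The components of $\mu$ span a submodule $\mathfrak aU$ of $U$, for some ideal $\mathfrak a$ of $\A$. By Proposition \ref{fusion}, $\mu$ is nonzero modulo every maximal ideal. So $\mathfrak a=\A$.

2) \emph{The degree is the conformal weight.} Let $\lambda\in\se\Z$ be the lowest weight of $\Lambda_\C$. Choose $u\in\Lambda(i)$ and $v\in\Lambda(j)$ such that $\pi_0\mu(u,v)$ is nonzero over $\F$. The $L(-1)$-derivative property over $\C$ gives
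$$\pi_0\mu(e^{xL(-1)}u,v)=(1+x)^{-2\lambda-i-j}\pi_0\mu(u,v),$$
and this is an identity over $\A$. In $\mathcal V$ the same formula holds with $e^{x\partial}$ in place of $e^{xL(-1)}$ and $d$ in place of $\lambda$. The grading of $\Lambda_\C$ is that of $L(0)$ up to a shift, so Lemma \ref{div}(2) applies to $\mathcal L$. Hence $(1+x)^{2(\lambda-d)}=1$ in $\F[[x]]$. Taking eighth powers gives $(1+x)^m=1$ for the integer $m=16(\lambda-d)$. This forces $m=0$, so $\lambda=d$.

3) \emph{The sign.} By the result quoted above, $U_\C\oplus\Lambda_\C$ is a vertex operator algebra or a superalgebra. After rescaling, its product on $\Lambda_\C\times\Lambda_\C$ is $\mu$. The two cases are distinguished by the sign in
$$Y(u,z)v=\pm e^{zL(-1)}Y(v,-z)u\qquad(u,v\in\Lambda).$$
This identity holds over $\A$. Its reduction to $\F$ holds with the sign $+$, and $\mu_\F\ne0$. Since $\ch\F\ne2$, the sign is $+$.

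By skew symmetry and Lemma \ref{div}(1), $V=U\oplus\Lambda$ is closed under all products. It is strongly graded by 1), and graded by $L(0)$ by 2). So it is an $\A$-model, and $V_\F=\mathcal V$.

For the second assertion we again use induction on the length. An isomorphism $V_\F\to V'_\F$ preserves (\ref{chain}). Write $V=U\oplus L$ and $V'=U'\oplus L'$. The restriction $U_\F\to U'_\F$ comes from a unique isomorphism $U\to U'$, by which we identify $U$ and $U'$. Then $L_\F\cong L'_\F$. Since $L$ and $L'$ are shifts of basic modules, we may also identify $L$ and $L'$.

Let $\mu,\mu'$ be the two products $L\times L\to U$. By Proposition \ref{current}, each is a multiple of the other, so $\mu=\kappa\mu'$ for a unit $\kappa$. The products $L\times U\to L$ agree by skew symmetry and Lemma \ref{div}. Thus the isomorphisms extending the identity of $U$ are the scalars $\rho$ on $L$ with $\rho^2=\kappa$. This description holds both over $\A$ and over $\F$. In each ring there are exactly two such scalars, and they correspond.
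\end{proof}

The condition $U_0=\F\1$ in Definition \ref{framed} cannot be omitted.

\begin{prop}\label{counter}
Let $\ch\F=p\ne0,2,7$. There is a simple vertex operator algebra $V=\bigoplus_{n\ge0}V_n$ over $\F$, with $V_0=\F\1$ and $\dim V_n<\infty$, whose conformal vector generates $L(\ha,0)_\F$, and which is not rational.
\end{prop}

\begin{proof}
Let $q$ be a power of $p$. For a vertex algebra or module $A$, let $A^{[q]}$ be the same space with vertex operators $Y(a,z^q)$ and with all degrees multiplied by $q$. Since $(w+x)^q=w^q+x^q$, locality and associativity are preserved. So $A^{[q]}$ is again a vertex algebra or module.

Let $V=\bigotimes_{j\ge0}E_\F^{[p^j]}$, the union of the finite tensor products. Its homogeneous subspaces are finite dimensional. It is simple, because each factor is irreducible with only scalar endomorphisms. For $j\ge1$ the vertex operators of the $j$-th factor have zero derivative, and its degrees are divisible by $p$. Hence the conformal vector of the factor $j=0$ is a conformal vector of $V$.

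Replacing the $j$-th factor by $(L_{\ha})_\F^{[p^j]}$ gives an irreducible $V$-module $W_j$, and the $W_j$ are pairwise inequivalent. In the degreewise direct product of the $W_j$, consider the submodule generated by the sequence of top vectors. It is cyclic and has every $W_j$ as a quotient. So it is not completely reducible.
\end{proof}

This algebra is framed in the sense of \cite[Section 8]{DLR}, with $r=1$, and $T_\F$ occurs in it with infinite multiplicity. The proof of Lemma 8.4 there takes the products of two irreducible $T$-submodules to span an irreducible one. That can fail, because $L(-1)$ does not detect powers of $z^p$.

\section{The $\D$-forms of FVOAs}

We now descend from $\A$ to $\D$. Let $V$ be a complex FVOA. For $d\in\Z_2^r$ let $V[d]$ be the sum of the $L_h\otimes U_h$ for which $h_i=\se$ exactly when $d_i=1$. The set $D=\{d\mid V[d]\ne0\}$ is a linear code, and $V[0]=V^{(r)}$ is the code algebra $M_C$ of an even code $C$ \cite{DGH}. It has the standard form
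$$(M_C)_\D=\bigoplus_{c\in C}L_{c/2}$$
inside the superalgebra of $r$ free fermions over $\D$ \cite[Sections 10 and 11]{DLR}. This form is a $\D$-model, because one of the products of $\prod_{c_i=1}a_i(-\ha)\1$ with itself is $\pm\1$.

We quote two facts. Each $V[d]$ with $d\in D$ is a self-dual simple current for $M_C$ \cite{LY}. Every self-dual simple current for $M_C$ has a form over $(M_C)_\D$ \cite[Lemma 11.4]{DLR}. We use only the resulting $\Q$-form of $V[d]$.

\begin{prop}\label{Dform}
Every complex FVOA $V$ is the complexification of a $\D$-model.
\end{prop}

\begin{proof}
We extend $(M_C)_\D$ along (\ref{chain}). Suppose that $1\le j\le r$, that $V^{(j)}=U_\C$ for a $\D$-model $U\supset(M_C)_\D$, and that $V^{(j-1)}=U_\C\oplus L$ with $L\ne0$.

First we show that $L$ has a $\Q$-form as a module for $U_\Q$. Choose $d\in D$ with $V[d]\subset L$. For $j\le i\le r$ let $W_i$ be the sum of the $V[d+e]$ over all $e\in D$ with $e_1=\dots=e_i=0$. Then $W_r=V[d]$ and $W_j=L$. At each proper step of (\ref{chain}), $W_{i-1}$ is a graded module for $V^{(i-1)}$ with even part $W_i$. If $M$ is a $\Q$-form of $W_i$, then $\widetilde M$ is a $\Q$-form of $W_{i-1}$ by Theorem \ref{dade}. So the $\Q$-form of $V[d]$ yields a $\Q$-form $L_\Q$.

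Let $L_\D$ be the $U$-submodule generated by a nonzero homogeneous vector of $L_\Q$. By Proposition \ref{split}, $L_\Q\otimes\A=\Lambda\otimes\overline\Q$ for a shift $\Lambda$ of a basic $U_\A$-module. Its submodule $L_\D\otimes\A$ is cyclic. So it equals $\Lambda\otimes X$ for a finitely generated $\A$-submodule $X\ne0$ of $\overline\Q$, and $X\cong\A$. As $\A$ is faithfully flat over $\D$, the homogeneous subspaces of $L_\D$ are free of finite rank, and $L_\D\otimes\C=L$.

As in Proposition \ref{fusion}, $\I_U(L_\D,L_\D;U)$ is a direct summand of $\I_T(L_\D,L_\D;U)$. It has rank one by Proposition \ref{current} over $\C$. Let $\mu$ be a generator. Then $\mu$ is nonzero modulo every odd prime. As in step 1) of Theorem \ref{lift}, its components span $U_\A$ over $\A$. Hence they span $U$ over $\D$.

The product of $V$ on $L\times L$ is $\kappa\mu$ for some $\kappa\in\C^\times$. So $U\oplus\kappa^{-1/2}L_\D$ is closed under products, where for $L\times U$ we use skew symmetry and Lemma \ref{div}. It is strongly graded, and is therefore a $\D$-model of $V^{(j-1)}$.
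\end{proof}

We can now state the main result.

\begin{thm}\label{main}
Let $V$ be a framed vertex operator algebra over $\C$. Let $\F$ be an algebraically closed field with $\ch\F\ne2$.

(1) $V$ has a $\Z[\ha]$-form $V_\D$ which contains the frame and is self-dual for the invariant bilinear form with $(\1,\1)=1$.

(2) $V_\F=V_\D\otimes\F$ is a simple and rational FVOA over $\F$.

(3) There is a bijection between the irreducible modules of $V$ and those of $V_\F$ which preserves graded dimensions and fusion rules.

(4) The map $V\mapsto V_\F$ is a bijection between the isomorphism classes of FVOAs over $\C$ and over $\F$, in the sense of Definition \ref{framed}. In particular every FVOA over $\F$ is rational.
\end{thm}

\begin{proof}
Let $V_\D$ be a model as in Proposition \ref{Dform}. Then $V_\D\otimes\A$ is an $\A$-model, and extension of scalars gives both $V$ and $V_\F$. So (2) and (3) follow from Propositions \ref{split} and \ref{fusion}. Part (4) follows from Theorem \ref{lift}, applied to $\C$ and to $\F$. That theorem also shows that $V_\F$ does not depend on the choice of $V_\D$.

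It remains to prove self-duality. The invariant form is given by
$$(u,v)\1=\Res_zz^{-1}\pi_0Y\big(e^{zL(1)}(-z^{-2})^{L(0)}u,z^{-1}\big)v.$$
By Lemma \ref{div}(1), it is $\D$-valued on $V_\D$, and its invariance is an identity over $\D$. Let $p$ be an odd prime. The radical of the form on $V_\D\otimes\overline\F_p$ is a submodule not containing $\1$, so it is zero by (2). Thus the Gram determinant of each homogeneous subspace is prime to every odd $p$, and is a unit of $\D$.
\end{proof}

The moonshine module is framed and holomorphic \cite{DMZ,D}. Up to isomorphism there are exactly $56$ holomorphic framed vertex operator algebras of central charge $24$ over $\C$ \cite{LS}. This gives the following.

\begin{cor}
Let $\F$ be algebraically closed of odd characteristic. Then $V^\natural_\F$ is rational, and it is its own unique irreducible module. The holomorphic FVOAs over $\F$ with $r=48$ are exactly the reductions of the $56$ complex ones, taken with all their frames.
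\end{cor}

\begin{rem}\label{two}
The prime $2$ cannot be included. Let $O\subset\C$ be a subring. A form over $O$ which contains a frame vector $\omega_i$ and has degree zero part $O\1$ forces $\frac14\in O$, since $(\omega_i)_3\omega_i=\frac14\1$. Suppose that we give up the frame, and take any self-dual $O$-form of $L(\ha,0)$. Its subspace of weight $2$ is $O\kappa\omega$, where $(\kappa\omega,\kappa\omega)=\kappa^2/4$ is a unit of $O$. The vector $\kappa\omega$ acts on the top level of $L(\ha,\se)$ by $\kappa/16$. So this module has a form over $O$ only if $\kappa^2/256\in O$, that is, only if $\ha\in O$. We do not know whether every \emph{holomorphic} FVOA has a self-dual $\Z$-form, as $V^\natural$ does \cite{C}.
\end{rem}

\begin{thebibliography}{CKM}
\small
\bibitem[C]{C} S. Carnahan, A self-dual integral form of the Moonshine module, SIGMA 15 (2019), 030.
\bibitem[CM]{CM} S. Carnahan and M. Miyamoto, Regularity of fixed-point vertex operator subalgebras, arXiv:1603.05645.
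\bibitem[CKL]{CKL} T. Creutzig, S. Kanade and A. Linshaw, Simple current extensions beyond semi-simplicity, Commun. Contemp. Math. 22 (2020); arXiv:1511.08754.
\bibitem[CKM]{CKM} T. Creutzig, S. Kanade and R. McRae, Tensor categories for vertex operator superalgebra extensions, Mem. Amer. Math. Soc. 295 (2024); arXiv:1705.05017.
\bibitem[Da]{Da} E. Dade, Group-graded rings and modules, Math. Z. 174 (1980), 241--262.
\bibitem[D]{D} C. Dong, Representations of the moonshine module vertex operator algebra, Contemp. Math. 175 (1994), 27--36.
\bibitem[DGH]{DGH} C. Dong, R. Griess and G. H\"ohn, Framed vertex operator algebras, codes and the moonshine module, Comm. Math. Phys. 193 (1998), 407--448.
\bibitem[DLR]{DLR} C. Dong, C. H. Lam and L. Ren, Clifford algebras, modular Virasoro vertex operator algebras and $\Z[\ha]$-forms, arXiv preprint, first posted September 2017. Numbering refers to the version with thirteen sections.
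\bibitem[DL]{DL} C. Dong and J. Lepowsky, Generalized Vertex Algebras and Relative Vertex Operators, Progr. Math. 112, Birkh\"auser, 1993.
\bibitem[DMZ]{DMZ} C. Dong, G. Mason and Y. Zhu, Discrete series of the Virasoro algebra and the moonshine module, Proc. Sympos. Pure Math. 56, II (1994), 295--316.
\bibitem[DR]{DR} C. Dong and L. Ren, Vertex operator algebras associated to the Virasoro algebra over an arbitrary field, Trans. Amer. Math. Soc. 368 (2016), 5177--5196.
\bibitem[DRX]{DRX} C. Dong, L. Ren and F. Xu, On orbifold theory, Adv. Math. 321 (2017), 1--30.
\bibitem[G]{G} C. Griffin, Modular Zhu algebra theory and Virasoro vertex algebras, arXiv:2607.05584.
\bibitem[HH]{HH} H. Huang, The first modular Zhu algebra of $L(\ha,0)_F$ in characteristic 7, arXiv:2610.15448.
\bibitem[H]{H} Y.-Z. Huang, Rigidity and modularity of vertex tensor categories, Commun. Contemp. Math. 10 (2008), 871--911.
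\bibitem[KO]{KO} A. Kirillov and V. Ostrik, On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories, Adv. Math. 171 (2002), 183--227.
\bibitem[LS]{LS} C. H. Lam and H. Shimakura, Classification of holomorphic framed vertex operator algebras of central charge 24, Amer. J. Math. 137 (2015), 111--137.
\bibitem[LY]{LY} C. H. Lam and H. Yamauchi, On the structure of framed vertex operator algebras and their pointwise frame stabilizers, Comm. Math. Phys. 277 (2008), 237--285.
\bibitem[L]{L} H. Li, Local systems of twisted vertex operators, vertex operator superalgebras and twisted modules, Contemp. Math. 193 (1996), 203--236.
\bibitem[M]{M} M. Miyamoto, Griess algebras and conformal vectors in vertex operator algebras, J. Algebra 179 (1996), 523--548.
\bibitem[SY]{SY} J. Sun and R. Yang, Regularity of vertex operator algebras and their fixed-point subalgebras, arXiv:2612.16197.
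\bibitem[W]{W} W. Wang, Rationality of Virasoro vertex operator algebras, Internat. Math. Res. Notices (1993), 197--211.
\end{thebibliography}

\end{document}
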